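\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cU}{\mathcal{U}}
\newcommand*{\ol}{\overline}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\tm}{\mathsf{t}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\diag}{\operatorname{diag}}
\newcommand*{\Id}{\operatorname{Id}}
\newcommand*{\Var}{\operatorname{Var}}
\newcommand*{\Cov}{\operatorname{Cov}}
\renewcommand*{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
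\newtheorem{remark}[theo]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{(A\arabic{assumption})}

\title{Classification of continuous affine processes with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all processes with continuous paths in $\R_+^m\times\R^n$ whose conditional characteristic functional is exponential-affine in the past path. We assume no Markov or semimartingale property, no moments and no differentiability in time. Up to a deterministic time change, these processes are exactly the solutions of inhomogeneous affine Volterra equations whose parameters satisfy three admissibility conditions. In particular, the nonnegative components always solve a square-root equation with $m$ Brownian motions and a nonnegative matrix kernel. For all admissible parameters we prove weak existence, uniqueness in law and global solvability of the Riccati-Volterra equation. On $\R_+$, the non-deterministic time-homogeneous members of the class are the Volterra square-root processes with a completely positive convolution kernel. As an application we obtain the characteristic functional of Heston models with general kernels, including the kernel of a rough fractional Brownian motion.
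\end{abstract}

\section*{Introduction}
This paper has four aims. They all concern continuous processes $X$ with values in $D=\R_+^m\times\R^n$ such that, for every finite vector-valued measure $\mu$,
\begin{equation}\label{eq:intro_affine}
E\left[\exp\left(\mathrm i\int_{[0,T]}\mu(ds)X_s\right)\,\bigg|\,\cF_t\right]
=\exp\left(\phi_t^\mu+\int_{[0,t]}\Psi_t^\mu(ds)X_s\right),\quad t\in[0,T],
\end{equation}
with deterministic $\phi_t^\mu$ and $\Psi_t^\mu$. We call them \emph{affine processes with memory}. In analogy with the Markovian theory, we require that the process can be started at any time from any past, and that its law is continuous in the starting time (Definition~\ref{def:affine}).

First, in Section~\ref{sec:moments}, we prove exponential moment bounds for Volterra equations with square-root noise. Second, in Section~\ref{sec:direct}, we construct affine processes with memory from two parameters. One is a kernel $K$. The other is a \emph{forecast} $\Xi$, which continues each past $x|_{[0,s]}$ to a path $\Xi_sx$ in an affine and time-consistent way. For $D=\R_+^m$ the process started at time $s$ from $x$ solves
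\begin{equation}\label{eq:intro_sve}
X_t=(\Xi_sx)_t+\int_s^tK(t,r)\diag\big(\sqrt{X_r}\big)\,dW_r,\quad t\in[s,T],
\end{equation}
where $W$ is an $m$-dimensional Brownian motion. There are three conditions on the parameters. The Gaussian process $\int_0^tK(t,r)dW_r$ is continuous; the forecast is compatible with $K$; and a deterministic input that acts only on nonnegative components cannot make any component negative. Third, and this is the main result, we show in Section~\ref{sec:converse} that there are no other examples: after a deterministic time change, \emph{every} affine process with memory is of this form, with parameters that satisfy the three conditions (Theorem~\ref{thm:converse}). Finally, in Sections~\ref{sec:kernel} and~\ref{sec:heston}, we treat equations with a prescribed kernel and the Volterra-Heston model. There we also show that a non-deterministic time-homogeneous affine process with memory on $\R_+$ must solve
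\begin{equation}\label{eq:intro_hom}
X_t=X_0+\int_0^t\ol K(t-s)(b+BX_s)\,ds+\int_0^t\ol K(t-s)\sqrt{X_s}\,dW_s
\end{equation}
with $b\ge0$, $B\in\R$ and a completely positive kernel $\ol K$ (Theorem~\ref{thm:hom}).

Our starting point is the work of Ackermann, Kruse \& Overbeck~\cite{AKO}, which extends the affine Volterra processes of Abi Jaber, Larsson \& Pulido~\cite{AJLP} to inhomogeneous kernels and coefficients. For a general kernel, the transform formula in \cite[Theorem 2.1]{AKO} has three hypotheses: the process exists, the Riccati-Volterra equation is solvable, and a certain local martingale is a martingale. The form \eqref{eq:intro_affine} is obtained for a class of convolution kernels in \cite[Theorem 4.5]{AJLP} and \cite[Theorem 3.7]{AKO}. We prove the converse implication, from \eqref{eq:intro_affine} back to the equation, and establish all three hypotheses on the resulting class. The main difficulty is that \eqref{eq:intro_affine} provides neither a kernel nor a Brownian motion, nor even an expectation. We first deduce second moments from path continuity. The conditional expectations of future values are then martingales whose covariations are affine in the whole past. Nonnegativity forces these covariations to depend on the present state only, and to have rank at most one for each component. The converse thus uses the existence theorem of Section~\ref{sec:direct}, through which the rank is determined. No resolvent of the first kind enters the classification.

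Affine Markov processes were classified by Kawazu \& Watanabe~\cite{KW} on $\R_+$, by Duffie, Filipovi\'c \& Schachermayer~\cite{DFS} on $D$, and by Filipovi\'c~\cite{Fil} in the inhomogeneous case. The last two papers assume differentiability in time, which Keller-Ressel, Schachermayer \& Teichmann~\cite{KST} showed to be automatic in the homogeneous case. Theorems~\ref{thm:direct} and~\ref{thm:converse} are the counterpart of these results for continuous paths without the Markov property.

Two earlier characterizations are close to ours. G\"unther, Kruse, Overbeck \& Schmidt~\cite{GKOS} formulate the affine property on path space and characterize it for semimartingales with path-dependent coefficients. Our definition is in the same spirit, but it presupposes no equation and includes rough processes, which are not semimartingales. Gatheral \& Keller-Ressel~\cite{GKR} start from a forward variance model driven by one Brownian motion, with nonnegative and decreasing volatilities of the forward variances. They show that the cumulant generating function of the log-price is a convolution with the forward curve if and only if these volatilities have the form $\sqrt{V_t}\,\kappa(T-t)$. In our setting the Brownian driver, its dimension and the sign of the kernel are conclusions.

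Sufficient conditions for the existence of affine Volterra processes are given, among others, in \cite{AJLP}, Abi Jaber \& El Euch~\cite{AJEE} and Cuchiero \& Teichmann~\cite{CT}. Abi Jaber, Alfonsi \& Szulda~\cite{AJAS}, building on Alfonsi~\cite{Alf}, treat scalar non-convolution kernels that satisfy a H\"older estimate and are limits of continuous, nonincreasing, nonnegativity preserving kernels. For these they construct the square-root process and compute its Laplace transform. Our conditions allow matrix kernels, and they are necessary as well as sufficient for the affine property in the sense of Definition~\ref{def:affine}.

The principal application of the theory is the rough Heston model of El Euch \& Rosenbaum~\cite{ER}. Pathwise uniqueness fails for this model, see Neuman~\cite{Neu} and Huber~\cite{Hub}, so it is natural to classify laws. We do not treat jumps, nor processes for which the exponent in \eqref{eq:intro_affine} is an unbounded functional of the past, such as a derivative of the path.

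\bigskip

\textbf{Notation:}
Fix $T\in(0,\infty)$ and integers $m,n\ge0$ with $d=m+n\ge1$. We regard $x\in\cC=C([0,T],\R^d)$ as a real function on $I=[0,T]\times\{1,\dots,d\}$, and put
\[
I^+=[0,T]\times\{1,\dots,m\},\qquad I_t=[0,t]\times\{1,\dots,d\},\qquad I_t^+=I_t\cap I^+.
\]
The path space $\Omega=C([0,T],D)$ is the cone of all $x\in\cC$ that are nonnegative on $I^+$. The suprema of $|x|$ over $I$ and $I_{t\wedge T}$ are $\|x\|$ and $\|x\|_t$, and $\one$ is the path with all entries equal to one. For a finite signed or complex measure $\mu$ on $I$ we write $\mu(x)=\int x\,d\mu$, and $\|\mu\|$ is the total variation. We add an isolated point $\partial$, set $\ol I=I^+\cup\{\partial\}$ and $\ol I_t=I_t^+\cup\{\partial\}$, and agree that $x(\partial)=1$ for every path $x$. The time coordinate of a point $e$ is $\tm(e)$, and indicators such as $1_{(s,t]}$ refer to this coordinate. Convolution of functions on $[0,T]$ is denoted by $\star$, and convolution of laws on $\cC$ by $*$. The constant $C$ may change from line to line.

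\section{Moment bounds for Volterra equations with square-root noise}\label{sec:moments}

Let $\Lambda$ be a standard Borel space with a $\sigma$-finite measure. Equip $F=[0,T]\times\Lambda$ with the product measure $dz$ and put $F_t=[0,t]\times\Lambda$. Let $\pi\colon F\to\ol I$ be measurable with $\pi(F_t)\subseteq\ol I_t$ for all $t$, and write $x^\pi=x\circ\pi$. A \emph{kernel} is a continuous map $I\ni e\mapsto K(e,\cdot)\in L^2(F)$ such that $K(e,\cdot)$ vanishes outside $F_{\tm(e)}$. We regard $F$ and $\pi$ as part of the kernel. For $f\in L^2(F)$, a measure $\mu$ on $I$ and a predictable integrand $h$ we set
\[
Kf(e)=\int_FK(e,z)f(z)\,dz,\qquad K^*\mu=\int_IK(e,\cdot)\,\mu(de),
\]
\[
K[h](e)=\int_FK(e,z)h(z)\,W(dz).
\]
Here $W$ is a white noise on $F$, that is, a cylindrical Brownian motion on $L^2(\Lambda)$. For an input curve $q\in\Omega$ we consider the equation
\begin{equation}\label{eq:sve}
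X=q+K\big[\sqrt{X^\pi}\big].
\end{equation}
Thus $\pi(z)$ says which present or past value of $X$ is the variance of the noise at $z$, and $\pi(z)=\partial$ means constant variance. If $n=0$, $F=I^+$ and $\pi$ is the identity, then \eqref{eq:sve} has the form \eqref{eq:intro_sve}.

\begin{defi}
A \emph{weak solution} of \eqref{eq:sve} is a continuous adapted $D$-valued process $X$, on a filtered probability space that satisfies the usual conditions and carries a white noise $W$, such that \eqref{eq:sve} holds almost surely at every $e\in I$.
\end{defi}

The only regularity that we require of the kernel is the following.
\begin{assumption}\label{A1}
The Gaussian process $G=K[1]$ has a continuous version.
\end{assumption}

The next lemma transfers properties of $G$ to stochastic integrals. The device is usually credited to Maurey, cf.\ Eldan \& Lehec~\cite{EL}.

\begin{lemma}\label{lem:average}
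Suppose \ref{A1}, and let $h$ be predictable with $|h|\le c$ for a constant $c>0$. On an extension of the probability space there are white noises $W^\pm$ with $h\,dW=\frac c2(dW^++dW^-)$. In particular, $K[h]=\frac c2(G^++G^-)$ with continuous processes $G^\pm$ that have the law of $G$.
\end{lemma}

\begin{proof}
Take an independent white noise $W'$ and put $dW^\pm=c^{-1}(h\,dW\pm\sqrt{c^2-h^2}\,dW')$. For $f\in L^2(F)$ the martingale $\int_{F_t}f\,dW^\pm$ has quadratic variation $\int_{F_t}f^2dz$. The claim follows from L\'evy's characterization.
\end{proof}

Under \ref{A1}, the kernel $K1_A$ therefore satisfies \ref{A1} for every Borel set $A\subseteq F$. By truncation, $K[h]$ has a continuous version whenever $|h|$ is bounded by a finite random variable, and we always use this version. For such $h$ and every finite measure $\nu$ on $I$,
\begin{equation}\label{eq:fubini}
\nu(K[h])=\int_F(K^*\nu)(z)h(z)\,W(dz),
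\end{equation}
as one sees by approximating $\nu$ weakly by measures with finite support.

\begin{lemma}\label{lem:moments}
Suppose \ref{A1}. There is $a>0$, depending only on $K$, with the following property. Let $X$ range over the continuous adapted processes of the form $X=q+K[h]$, where $h(t,\cdot)^2\le1+\|X\|_t$ for all $t$ and $q$ belongs to a fixed compact subset of $\cC$. Then $E[\exp(a\|X\|)]$ is bounded and the laws of $X$ are tight.
\end{lemma}

\begin{proof}
Let $R>\|q\|$ and $\tau=\inf\{t\colon\|X\|_t\ge R\}\wedge T$. On $I_\tau$, Lemma~\ref{lem:average} gives
\[
X=q+K[h1_{[0,\tau]}]=q+\tfrac12\sqrt{1+R}\,(G^++G^-).
\]
Hence
\[
P(\|X\|\ge R)\le2P\left(\|G\|\ge\frac{R-\|q\|}{\sqrt{1+R}}\right),
\]
and Fernique's theorem yields the exponential moment. On $\{\|X\|<R\}$ the first display holds on all of $I$, which proves tightness.
\end{proof}

In particular, under \ref{A1} every weak solution of \eqref{eq:sve} satisfies
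\begin{equation}\label{eq:cov}
E[X(e)]=q(e),\qquad\Cov(X(e),X(e'))=\int_FK(e,z)K(e',z)q^\pi(z)\,dz.
\end{equation}

\section{Conditional Fourier-Laplace functional for admissible parameters}\label{sec:direct}

We begin with the class of processes to be classified. The definition is that of a stochastically continuous affine Markov process, with the stopped path in the role of the state.

\begin{defi}\label{def:affine}
Let $X$ be the coordinate process on $\Omega$ and $\cF_t=\sigma(X(e)\colon e\in I_t)$. A family $(P_{s,x})_{s\in[0,T],\,x\in\Omega}$ of probability measures on $\Omega$ is an \emph{affine process with memory} if
\begin{enumerate}
\item[(i)] $X=x$ on $I_s$, $P_{s,x}$-a.s.;
\item[(ii)] $s\mapsto P_{s,x}$ is weakly continuous for every $x$;
\item[(iii)] for every $t$ and every finite signed measure $\mu$ on $I$ there are $\phi_t^\mu\in\CC$ and a complex measure $\Psi_t^\mu$ on $I_t$ such that, for all $s\le t$ and $x\in\Omega$,
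\[
E_{s,x}\big[\exp(\mathrm i\mu(X))\,\big|\,\cF_t\big]=\exp\big(\phi_t^\mu+\Psi_t^\mu(X)\big).
\]
\end{enumerate}
\end{defi}

The first parameter describes the conditional means. It takes the place of the drift.

\begin{defi}\label{def:forecast}
A \emph{forecast} is a family of maps $\Xi_tx=g_t+H_tx$, $t\in[0,T]$, with $g_t\in\cC$ and bounded linear operators $H_t$ on $\cC$, such that
\begin{enumerate}
\item[(i)] $\Xi_tx$ depends only on $x|_{I_t}$ and agrees with $x$ on $I_t$;
\item[(ii)] $\Xi_t\Omega\subseteq\Omega$, and $\Xi_t\Xi_s=\Xi_s$ for $s\le t$;
\item[(iii)] $t\mapsto\Xi_tx\in\cC$ is continuous for every $x$.
\end{enumerate}
\end{defi}

The linear part $H_tx=\lim_NN^{-1}\Xi_t(Nx)$ is again a forecast, and $\sup_t\|H_t\|<\infty$ by the uniform boundedness principle. By stopping $x$ at $t$ we see that $H_tx\in\Omega$ as soon as $x\ge0$ on $I_t^+$. We will often use the path $p=H_0\one$, which satisfies
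\begin{equation}\label{eq:p}
H_tp=p\quad\text{for all }t,\qquad\inf_{I^+}p>0.
\end{equation}
Indeed, by (i) and (iii) there is $\delta>0$ with $H_s\one\ge\frac12$ on $I_{(s+\delta)\wedge T}$ for all $s$. So if $p\ge c>0$ on $I_s^+$, then $p=H_sp\ge cH_s\one\ge c/2$ on $I^+_{(s+\delta)\wedge T}$, and we can iterate.

We say that a kernel is in \emph{normal form} if $\Lambda$ contains $1,\dots,m$ as atoms of mass one, so that $I^+\subseteq F$, if $\pi$ is the identity on $I^+$, and if $K(e,\cdot)$ vanishes outside $I^+$ for all $e\in I^+$. The first $m$ components of \eqref{eq:sve} then form an equation of type \eqref{eq:intro_sve}. The following two conditions connect the kernel with the forecast.

\begin{assumption}\label{A2}
$H_tKf=K(f1_{[0,t]})$ for all $t$ and $f\in L^2(F)$. Equivalently, $K^*H_t^*\nu=1_{[0,t]}K^*\nu$ for all $t$ and all finite measures $\nu$ on $I$.
\end{assumption}

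\begin{assumption}\label{A3}
Let $s\in[0,T]$, $x\in\Omega$, and let $f\in L^2(I^+)$ vanish on $I_s^+$. If $y=H_sx+Kf$ is nonnegative on $\{f\ne0\}$, then $y\in\Omega$.
\end{assumption}

\begin{defi}\label{def:admissible}
A pair $(\Xi,K)$ of a forecast and a kernel in normal form is \emph{admissible} if \ref{A1}, \ref{A2} and \ref{A3} hold.
\end{defi}

Condition \ref{A3} is a form of the domination principle of potential theory, cf.\ \cite{DM}. With an admissible pair we associate the equations
\begin{equation}\label{eq:main}
X=\Xi_sx+K\big[1_{(s,T]}\sqrt{X^\pi}\big],\qquad s\in[0,T],\ x\in\Omega.
\end{equation}
Observe that if $(\Xi,K)$ is admissible, then so is $(H,K1_A)$ for every Borel set $A\subseteq F$.

\subsection{Existence of solutions}

\begin{lemma}\label{lem:domination}
Let $\Xi$ be a forecast and $K$ a kernel in normal form such that \ref{A2} holds.
\begin{enumerate}
\item[(i)] If $m\le1$, then \ref{A3} holds.
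\item[(ii)] If \ref{A3} holds, then it remains true when $H_sx$ is replaced by any $q\in\Omega$ such that $q-H_tq\in\Omega$ for all $t\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m=1$, let $y$ be as in \ref{A3}, and suppose that $y\notin\Omega$. For small $\eps>0$ the first component of $y_\eps=y+\eps p$ has a first zero $u>s$. Since $y(u,1)<0$, the function $f$ vanishes on $[t,u]\times\{1\}$ for some $t\in[s,u)$. By \ref{A2}, $y_\eps-H_ty_\eps=K(f1_{(t,T]})$, and this is zero at $(u,1)$. But $y_\eps\ge cp$ on $I_t^+$ for some $c>0$, so $H_ty_\eps(u,1)\ge cp(u,1)>0$. This is a contradiction.

(ii) Let $y=q+Kf$. Replacing $q$ by $q+\eps p$, we may assume that $y\ge c>0$ on $\{f\ne0\}$. Choose $s=t_0<\dots<t_N=T$ with $\|H_{t_{j+1}}q-H_{t_j}q\|\le c$. We have $y=q\ge0$ on $I_s^+$. Suppose that $y\ge0$ on $I_{t_j}^+$, and put $f_j=f1_{(t_j,t_{j+1}]}$ and $y'=H_{t_j}y+Kf_j$. By \ref{A2},
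\[
y-y'=q-H_{t_j}q\in[0,c]\quad\text{on }I^+_{t_{j+1}}.
\]
Thus $y'\ge0$ on $\{f_j\ne0\}$, and \ref{A3} gives $y'\in\Omega$. It follows that $y\ge0$ on $I^+_{t_{j+1}}$.
\end{proof}

\begin{propo}\label{prop:existence}
If $(\Xi,K)$ is admissible, then \eqref{eq:main} has a weak solution for all $s$ and $x$.
\end{propo}

\begin{proof}
It suffices to construct $X$ on $I^+$. The other components are then defined by \eqref{eq:main}, with an independent white noise on $F\setminus I^+$. So all paths in this proof are restricted to $I^+$. Put $q=\Xi_sx$.

1. For $k\in\N$ define $X^k=q+K[h^k]$, successively on intervals of length $1/k$, by
\[
h^k(t,i)=1_{(s,T]}(t)\sqrt{X^k((t-1/k)^+,i)^+},
\]
and let $Z^k$ be the $m$-dimensional martingale with components $\int_0^\cdot h^k(t,i)\,dW^i_t$. By Lemma~\ref{lem:moments} and Kolmogorov's criterion, $(X^k,Z^k)$ converges in law along a subsequence to some $(X,Z)$. The uniform moment bounds show that $Z$ is a martingale in the filtration of $(X,Z)$ with
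\[
d\langle Z^i,Z^j\rangle_t=\delta_{ij}1_{(s,T]}(t)X(t,i)^+dt.
\]
For a step function $\varphi$ on $I^+$ we have
\[
E\bigg[\Big(X^k(e)-q(e)-\int\varphi\,dZ^k\Big)^2\bigg]\le C\|K(e,\cdot)-\varphi\|_2^2.
\]
By Fatou's lemma the same bound holds for $(X,Z)$, so $X(e)=q(e)+\int K(e,\cdot)\,dZ$. Representing $Z$ as a Brownian integral gives $X=q+K[1_{(s,T]}\sqrt{X^+}]$.

2. It remains to show that $X\ge0$. Let $f_k$ be the derivative of the piecewise linear interpolation of $Z$ along the $k$th dyadic partition of $[s,T]$, and let $f_k=0$ before $s$. Then $q+Kf_k\to X$ uniformly, almost surely. Indeed, with a Brownian motion in place of $Z$, the function $Kf_k$ is the conditional expectation of the continuous Gaussian process $K[1_{(s,T]}]$ given the dyadic increments, and the martingale convergence theorem in $C(I^+)$ applies. The case of $Z$ follows from Lemma~\ref{lem:average} by linearity and truncation.

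If $f_k(t,i)\ne0$, then $X(\cdot,i)$ is positive somewhere in the dyadic interval that contains $t$. So for $\eps>0$ and all large $k$, uniform continuity of $X$ gives $q+\eps p+Kf_k\ge0$ on $\{f_k\ne0\}$. For $t\ge s$ we have $q-H_tq=\Xi_tq-H_tq=g_t\in\Omega$. Lemma~\ref{lem:domination}(ii) therefore yields $q+\eps p+Kf_k\ge0$ on $I^+$. Let $k\to\infty$ and then $\eps\downarrow0$.
\end{proof}

The following consequence will determine the number of Brownian motions in Section~\ref{sec:converse}.

\begin{corollary}\label{cor:sign}
If $(\Xi,K)$ is admissible and $e,e'\in I^+$, then $K(e,\cdot)K(e',\cdot)\ge0$ almost everywhere.
\end{corollary}

\begin{proof}
Let $A\subseteq I^+$ be a Borel set. Proposition~\ref{prop:existence} for $(H,K1_A)$ provides a solution with input $\eps p$. By \eqref{eq:cov},
\[
0\le E[X(e)X(e')]=\eps^2p(e)p(e')+\eps\int_AK(e,r)K(e',r)p(r)\,dr.
\]
Divide by $\eps$, let $\eps\downarrow0$ and use \eqref{eq:p}.
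\end{proof}

\subsection{The Riccati-Volterra equation}

Let $\cU$ be the set of complex measures $\mu$ on $I$ with $\Re\mu(x)\le0$ for all $x\in\Omega$. For $\varphi\in L^1(F,\CC)$ let $\pi_*\varphi$ be the image of $\varphi\,dz$ under $\pi$, restricted to $I^+$. The Riccati-Volterra equation for $\psi\in L^2(F,\CC)$ is
\begin{equation}\label{eq:riccati}
\psi=K^*\Big(\mu+\frac12\pi_*\psi^2\Big).
\end{equation}
The exponent in the next lemma has the same form as in \cite[Theorem 4.3]{AJLP} and \cite[Theorem 2.1]{AKO}.

\begin{lemma}\label{lem:verification}
Suppose \ref{A1}. Let $X$ be a weak solution of \eqref{eq:sve}, let $\mu\in\cU$, and let $\psi$ solve \eqref{eq:riccati}. Put $\xi_t=q+K[1_{[0,t]}\sqrt{X^\pi}]$. Then
\[
E\big[e^{\mu(X)}\,\big|\,\cF_t\big]=e^{Y_t},\qquad Y_t=\mu(\xi_t)+\frac12\int_{F\setminus F_t}\psi^2\xi_t^\pi\,dz.
\]
\end{lemma}

\begin{proof}
We have $\xi_t^\pi=X^\pi$ on $F_t$. By \eqref{eq:fubini} and \eqref{eq:riccati},
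\[
Y_t-Y_0+\frac12\int_{F_t}\psi^2X^\pi dz=\Big(\mu+\frac12\pi_*\psi^2\Big)(\xi_t-q)=\int_{F_t}\psi\sqrt{X^\pi}\,dW.
\]
So $e^{Y-Y_0}$ is the stochastic exponential of the right-hand side. For a complex continuous local martingale $N=N'+\mathrm iN''$ starting at zero,
\[
|\mathcal E(N)|^2=\mathcal E(4N')^{1/2}\exp\big(3\langle N'\rangle+\langle N''\rangle\big).
\]
By the Cauchy-Schwarz inequality, $\mathcal E(N)$ is thus a square integrable martingale whenever $\exp(6\langle N'\rangle_T+6\langle N''\rangle_T)$ is integrable. Choose a partition $(t_j)$ of $[0,T]$ with $6\|\psi1_{(t_j,t_{j+1}]}\|_2^2\le a$, where $a$ is the constant of Lemma~\ref{lem:moments}. Then $\exp(Y-Y_{t_j})$ is a martingale on $[t_j,t_{j+1}]$ for each $j$. Since $Y_T=\mu(X)$ and $|e^{Y_T}|\le1$, backward induction over $j$ shows that $e^Y$ is a martingale bounded by one.
\end{proof}

We can now prove the first half of the classification.

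\begin{theo}\label{thm:direct}
Let $(\Xi,K)$ be admissible.
\begin{enumerate}
\item[(i)] For every $\mu\in\cU$, equation \eqref{eq:riccati} has a unique solution $\psi\in L^2(F,\CC)$.
\item[(ii)] For all $s$ and $x$, equation \eqref{eq:main} has a weak solution, its law $P_{s,x}$ is unique, and for $t\ge s$ and $\mu\in\cU$
\begin{equation}\label{eq:transform}
E\big[e^{\mu(X)}\,\big|\,\cF_t\big]=\exp\left(\mu(\Xi_tX)+\frac12\int_{F\setminus F_t}\psi^2\,(\Xi_tX)^\pi\,dz\right).
\end{equation}
\item[(iii)] The family $(P_{s,x})$ is an affine process with memory.
\end{enumerate}
\end{theo}

\begin{proof}
(i) The set $\{K(e,\cdot)\colon e\in I\}$ is compact in $L^2(F)$. Hence
\begin{equation}\label{eq:small}
\|1_{(s,t]}K^*\nu\|_2\le\omega(t-s)\|\nu\|
\end{equation}
for all measures $\nu$, with a function $\omega$ such that $\omega(0+)=0$. The restriction of \eqref{eq:riccati} to $F\setminus F_s$ involves only the values of $\psi$ on that set. If two solutions $\psi,\psi'$ agree after time $t$, then
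\[
\|(\psi-\psi')1_{(s,t]}\|_2\le\tfrac12\omega(t-s)\|\psi+\psi'\|_2\,\|(\psi-\psi')1_{(s,t]}\|_2,
\]
which proves uniqueness.

For existence, suppose that $\psi\in L^2(F,\CC)$ vanishes on $F_t$ and solves \eqref{eq:riccati} on $F\setminus F_t$. For $t=T$ this is trivially possible. Put $\nu=\mu+\frac12\pi_*\psi^2$. We claim that
\begin{equation}\label{eq:apriori}
\|H_t^*\nu\|\le C_\mu
\end{equation}
with a constant that does not depend on $t$. Let $A=\{z\notin F_t\colon\pi(z)\ne\partial\}$. Then $\psi1_A$ solves the Riccati-Volterra equation for $K1_A$. For $x\in\Omega$ and $\eps>0$, let $X$ be a solution for this kernel with input $\eps H_tx$, which exists by Proposition~\ref{prop:existence}. Lemma~\ref{lem:verification} gives $E[e^{\mu(X)}]=\exp(\eps\nu(H_tx))$. Since $|e^w-1-w|\le|w|^2/2$ for $\Re w\le0$, we obtain from \eqref{eq:cov} that
\[
\big|e^{\eps\nu(H_tx)}-1-\eps\mu(H_tx)\big|\le\frac{\eps^2}2|\mu(H_tx)|^2+\frac\eps2\|K^*\mu\|_2^2\,\|H_tx\|.
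\]
Dividing by $\eps$ and letting $\eps\downarrow0$ gives $|\nu(H_tx)|\le(\|\mu\|+\frac12\|K^*\mu\|_2^2)\|H_tx\|$. Splitting $x\in\cC$ into positive and negative parts proves \eqref{eq:apriori}.

By \ref{A2}, extending $\psi$ to the times in $(s,t]$ amounts to solving
\[
\varphi=1_{(s,t]}K^*\Big(H_t^*\nu+\frac12\pi_*\varphi^2\Big).
\]
By \eqref{eq:small} and \eqref{eq:apriori}, the right-hand side is a contraction of the unit ball of $L^2(F,\CC)$ if $\omega(t-s)(C_\mu+1)<1$. The step size does not depend on $t$, so we reach time zero in finitely many steps.

(ii) Existence is Proposition~\ref{prop:existence}. Let $X$ be any weak solution and $t\ge s$. By \eqref{eq:fubini} and \ref{A2},
\[
\Xi_tX=\Xi_sx+H_tK\big[1_{(s,T]}\sqrt{X^\pi}\big]=\Xi_sx+K\big[1_{(s,t]}\sqrt{X^\pi}\big].
\]
Lemma~\ref{lem:verification}, applied to $K1_{(s,T]}$ and $\psi1_{(s,T]}$, gives \eqref{eq:transform}. The case $t=s$ determines the law of $X$.

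(iii) The exponent in \eqref{eq:transform} is a continuous affine function of $X|_{I_t}$ that does not depend on $s$ or $x$. For fixed $x$, the laws $P_{s,x}$ are tight by Lemma~\ref{lem:moments}, and their characteristic functionals are continuous in $s$ by \eqref{eq:transform}. This verifies Definition~\ref{def:affine}.
\end{proof}

\section{Volterra representation of affine processes with memory}\label{sec:converse}

Throughout this section, $(P_{s,x})$ is an arbitrary affine process with memory. For a finite signed measure $\mu$ we write
\[
\chi_t(x)=E_{t,x}\big[e^{\mathrm i\mu(X)}\big]=\exp\big(\phi_t^\mu+\Psi_t^\mu(x)\big).
\]
Three facts follow directly from Definition~\ref{def:affine}. First, $P_{t,x}$ depends only on $x|_{I_t}$, and $P_{t,X}$ is the conditional law given $\cF_t$ under $P_{s,x}$ for $s\le t$. Second, $\chi_t(X)$, $t\in[s,T]$, is a bounded continuous martingale under $P_{s,x}$. Third,
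\begin{equation}\label{eq:branching}
P_{s,x_1}*\dots*P_{s,x_k}\quad\text{depends only on $s$, $k$ and }x_1+\dots+x_k.
\end{equation}

Consider continuous affine functionals of $X$ whose second moments under $P_{s,x}$ are bounded on bounded sets of $x$. By \eqref{eq:branching}, their means and covariances, as functions $w$ of $x\in\Omega$, satisfy $w(x+y)+w(0)=w(x)+w(y)$. An additive functional that is bounded on the unit ball is linear and continuous. Hence \emph{these means and covariances are continuous affine functions of $x|_{I_s}$.}

\subsection{Moments and covariations}

\begin{lemma}\label{lem:second}
There is a constant $C$ such that $E_{s,x}[X(e)^2]\le C(1+\|x\|^2)$ for all $s$, $x$ and $e$.
\end{lemma}

\begin{proof}
1. The sets $\{x\in\Omega\colon P_{s,x}(\|X\|>R)\le\frac14\text{ for all }s\}$, $R\in\N$, are closed, because finite-dimensional distributions are continuous in $x$. They cover $\Omega$, because $\{P_{s,x}\colon s\in[0,T]\}$ is weakly compact and hence tight. The cone $\Omega$ is the closure of its interior in $\cC$. By Baire's theorem, one of these sets therefore contains a closed ball $\cB$ of $\cC$, with centre $x_0$ and radius $r>0$. We fix the corresponding $R$. Taking $s=T$ shows that $\|x\|\le R$ on $\cB$. Put $R'=R+3$, choose an integer $N\ge2$ with $R'+R\le(N-1)r$, and let $\eta=1/(4N)$.

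2. We show that there is $\delta>0$ with
\begin{equation}\label{eq:exit}
P_{s,x}(\|X\|_{s+\delta}\ge R')\le\eta,\qquad s\in[0,T],\ x\in\cB.
\end{equation}
By tightness, choose $\delta$ such that $P_{s,x_0}(\|X-x_0\|_{s+\delta}>\frac12)\le\eta/2$ for all $s$. For $x\in\cB$ we have $P_{s,x}*P_{s,2x_0-x}=P_{s,x_0}*P_{s,x_0}$. By Fubini's theorem there is thus $\zeta\in\cC$ with $P_{s,x}(\|X-\zeta\|_{s+\delta}>1)\le\eta$. As $P_{s,x}(\|X\|\le R)\ge\frac34$, we must have $\|\zeta\|_{s+\delta}\le R+1$. This gives \eqref{eq:exit}.

3. Fix $t$ and a signed measure $\mu$ on $I_t$. Let $s$ range over $[(t-\delta)^+,t]$ and put
\[
\alpha=\sup_s\,\sup_{x\in\cB}|1-\chi_s(x)|,\qquad\beta=\sup_s\big(1-|\chi_s(x_0)|\big).
\]
Let $y\in\Omega$ with $\|y\|\le R'$. The paths $x'=x_0+(y-x_0)/N$ and $x''=x_0-(y-x_0)/(N-1)$ belong to $\cB$, and
\[
\chi_s(y)\chi_s(x_0)^{N-1}=\chi_s(x')^N,\qquad\chi_s(y)\chi_s(x'')^{N-1}=\chi_s(x_0)^N.
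\]
All these numbers have modulus at most one. It follows that
\begin{equation}\label{eq:extrapolate}
|1-\chi_s(y)|\le2N\alpha,\qquad1-|\chi_s(y)|\le N\beta.
\end{equation}
Let $\tau=\inf\{u\colon\|X\|_u\ge R'\}\wedge t$. For $x\in\cB$, optional stopping gives $\chi_s(x)=E_{s,x}[\chi_\tau(X)]$. Since paths are continuous, $\|X\|_\tau\le R'$, so \eqref{eq:extrapolate} applies to $\chi_\tau(X)$. On $\{\tau=t\}$ we have $\chi_\tau(X)=e^{\mathrm i\mu(X)}$, and $P_{s,x}(\tau<t)\le\eta$ by \eqref{eq:exit}. Hence $\alpha\le R'\|\mu\|+2N\eta\alpha$, that is, $\alpha\le2R'\|\mu\|$. Next we use the inequality
\[
1-\Re w\le\tfrac12|1-w|^2+1-|w|,\qquad|w|\le1.
\]
Applied to $w=\chi_\tau(X)$ under $P_{s,x_0}$, it gives $\beta\le2N^2\alpha^2+N\eta\beta$, so $\beta\le C\|\mu\|^2$. Applied to $w=\chi_s(y)$, it then gives $1-\Re\chi_s(y)\le C\|\mu\|^2$. Take $\mu=\lambda\delta_e$ and let $\lambda\to0$. By Fatou's lemma,
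\[
E_{s,y}[X(e)^2]\le C\qquad\text{if }\tm(e)\le s+\delta\text{ and }\|y\|\le1.
\]

4. Let $c_j$ be the supremum of $E_{s,x}[X(e)^2]/(1+\|x\|^2)$ over all $s,x,e$ with $\tm(e)\le s+j\delta$. For $k=\lfloor\|x\|\rfloor+1$ we have $P_{s,x}*P_{s,0}^{*(k-1)}=P_{s,x/k}^{*k}$. If a sum of independent variables is square integrable, then so is each summand. Comparing means and variances therefore shows that $c_1<\infty$.

Suppose that $c_j<\infty$, let $\tm(e)\le s+(j+1)\delta$ and put $t=(s+\delta)\wedge T$. The mean and the variance of $X(e)$ under $P_{t,y}$ are affine in $y|_{I_t}$, with coefficients bounded in terms of $c_j$. Conditioning on $\cF_t$ and using Jensen's inequality, we obtain
\[
E_{s,x}[X(e)^2]\le C\Big(1+\sup_{e'\in I_t}E_{s,x}[X(e')^2]\Big).
\]
Thus $c_{j+1}<\infty$, and the lemma follows by induction.
\end{proof}

Define $\Xi_tx(e)=E_{t,x}[X(e)]$ for $x\in\Omega$. This is affine in $x|_{I_t}$, with uniformly bounded coefficients. It is jointly continuous in $(t,e)$, by Definition~\ref{def:affine}(ii) and uniform integrability. For $s\le t$ we have $\Xi_t\Xi_sx=E_{s,x}[\Xi_tX]=\Xi_sx$. So $\Xi$ extends to a forecast, and
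\[
M_t^e=\Xi_tX(e),\qquad t\in[s,T],
\]
is a continuous square integrable martingale under $P_{s,x}$ with terminal value $X(e)$. Put $v_e(t)=\Var_{0,\one}(M_t^e)$. The functions $v_e$ are continuous, nondecreasing and uniformly bounded. Note also that $\Xi_0\one\ge p$ on $I^+$, so that $\Xi_0\one$ is bounded away from zero on $\ol I$. We fix a countable dense set $J=\{e_1,e_2,\dots\}\subseteq I$.

\begin{lemma}\label{lem:covariation}
There is a positive semidefinite matrix $(Q^{e,e'})_{e,e'\in J}$ of finite signed measures on $\{(u,r)\colon u\in[0,T],\ r\in\ol I_u\}$ with the following properties.
\begin{enumerate}
\item[(i)] The time marginal of $Q^{e,e}$ is at most $C\,dv_e$.
\item[(ii)] Under every $P_{s,x}$, the covariation of $M^e$ and $M^{e'}$ over $[s,t]$ is
\[
\int_{(s,t]\times\ol I}X(r)\,Q^{e,e'}(du,dr).
\]
\item[(iii)] For $e\in J\cap I^+$, the measure $Q^{e,e}$ is carried by $\Delta=\{(\tm(r),r)\colon r\in I^+\}$.
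\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $w_{s,t}^{e,e'}(x)=\Cov_{s,x}(M_t^e,M_t^{e'})$ is positive semidefinite and affine in $x|_{I_s}$. A continuous affine function of $x|_{I_s}$ that is nonnegative on $\Omega$ is the integral of $x$ against a unique nonnegative measure on $\ol I_s$. We may therefore identify $w_{s,t}$ with a positive semidefinite matrix of measures on $\ol I_s$. For the $k$th dyadic partition $(t_j)$ of $[0,T]$ let
\[
Q_k^{e,e'}=\sum_j\delta_{t_j}\otimes w^{e,e'}_{t_j,t_{j+1}}.
\]
Let $s\le s'\le t'$, where $s'$ and $t'$ are partition points. Since affine functions commute with expectations,
\begin{equation}\label{eq:discrete}
\begin{split}
\int_{[s',t')\times\ol I}\Xi_sx(r)\,Q_k^{e,e'}(du,dr)
&=E_{s,x}\bigg[\sum_{s'\le t_j<t'}w^{e,e'}_{t_j,t_{j+1}}(X)\bigg]\\
&=E_{s,x}\big[(M^e_{t'}-M^e_{s'})(M^{e'}_{t'}-M^{e'}_{s'})\big].
\end{split}
\end{equation}
For $s=0$ and $x=\one$ this gives $Q_k^{e,e}([s',t')\times\ol I)\le C(v_e(t')-v_e(s'))$. Along a subsequence, all $Q_k^{e,e'}$ thus converge weakly. The limit $Q$ is positive semidefinite, is carried by the stated closed set, and satisfies (i).

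The time marginals of the limits have no atoms. We can therefore let $s'\downarrow s$ and $t'\uparrow t$ in \eqref{eq:discrete} as $k\to\infty$, using polarization if $e\ne e'$. We obtain
\[
w_{s,t}^{e,e'}(x)=E_{s,x}\bigg[\int_{(s,t]\times\ol I}X(r)\,Q^{e,e'}(du,dr)\bigg]
\]
for all $s\le t$ and $x$. Since $P_{t,X}$ is the conditional law given $\cF_t$, the continuous adapted process in (ii) compensates $M^eM^{e'}$. This proves (ii).

Let $e\in J\cap I^+$ and $s\in[0,T)$. Under $P_{s,\one}$ we have $X=1$ on $\ol I_s$. By (ii), the quadratic variation of $M^e$ over $[s,T]$ is then almost surely at least the constant $c=Q^{e,e}((s,T]\times\ol I_s)$. But $M^e$ is nonnegative and is a time-changed Brownian motion. If $c>0$, this Brownian motion would become negative before time $c$ with positive probability. So $c=0$ for every $s$, which proves (iii).
\end{proof}

\subsection{The classification theorem}

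A \emph{deterministic time change} is the relabelling of time by an increasing homeomorphism of $[0,T]$. It clearly preserves Definition~\ref{def:affine}. Together with Theorem~\ref{thm:direct}, the following theorem describes all affine processes with memory.

\begin{theo}\label{thm:converse}
Let $(P_{s,x})$ be an affine process with memory on $\R_+^m\times\R^n$. After a deterministic time change, there is an admissible pair $(\Xi,K)$, with $K\ge0$ on $I^+\times I^+$, such that $P_{s,x}$ is the law of the solution of \eqref{eq:main} for all $s$ and $x$. No time change is needed if the functions $v_e$ are absolutely continuous.
\end{theo}

\begin{proof}
Take a multiple of $t+\sum_j2^{-j}v_{e_j}(t)$ as the new time. Then $v_e$ is absolutely continuous for all $e\in J$. This is the only use of the time change.

1. \emph{Construction of $K$ on $J$.} Let $Q'$ be the restriction of $\sum_j2^{-j}Q^{e_j,e_j}$ to the complement of $\Delta$. By Lemma~\ref{lem:covariation}(i) and disintegration, $Q'$ is absolutely continuous with respect to $du\,\lambda_u(dr)$, where $\lambda_u$ is a measurable family of probability measures on $\ol I_u$. Let $F^0$ be the disjoint union of $I^+$ and $[0,T]\times[0,1]$. Let $\pi$ be the identity on $I^+$, and choose it on the second part as a measurable map such that $\pi(u,\cdot)$ takes values in $\ol I_u$ and maps Lebesgue measure to $\lambda_u$.

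By the Radon-Nikodym theorem there is a measurable positive semidefinite matrix $a^{e,e'}(z)$, $z\in F^0$, such that $z\mapsto(\tm(z),\pi(z))$ maps $a^{e,e'}dz$ on $I^+$ to $1_\Delta Q^{e,e'}$, and $a^{e,e'}dz$ on the second part to the rest of $Q^{e,e'}$. The Cholesky algorithm gives measurable functions with
\[
a^{e,e'}(z)=\sum_{j\in\N}K(e,z,j)K(e',z,j),\qquad e,e'\in J.
\]
Put $F=F^0\times\N$ and $\pi(z,j)=\pi(z)$. Then $K(e,\cdot)\in L^2(F)$ vanishes outside $F_{\tm(e)}$, because $v_e$ is constant after $\tm(e)$. For $e\in J\cap I^+$ it vanishes outside $I^+\times\N$, by Lemma~\ref{lem:covariation}(iii). Under $P_{s,x}$,
\begin{equation}\label{eq:bracket}
\langle M^e,M^{e'}\rangle_t=\int_F1_{(s,t]}K(e,z)K(e',z)X^\pi(z)\,dz,\qquad e,e'\in J.
\end{equation}

2. \emph{Condition \ref{A1}.} Let $G_{s,t}=K[1_{(s,t]}]$, a Gaussian process indexed by $J$. By tightness there is $\delta>0$ with $P_{s,\one}(\|X-\one\|_{s+\delta}\ge\frac12)\le\frac12$ for all $s$. Let $s<t\le s+\delta$ and $\tau=\inf\{u\colon\|X-\one\|_u\ge\frac12\}\wedge t$. Under $P_{s,\one}$ we have $X^\pi\ge\frac12$ on $F_\tau$. By \eqref{eq:bracket} and Lemma~\ref{lem:comparison},
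\[
E\big[|G_{s,t}|_*\big]\le2\sqrt2\,E_{s,\one}\big[|\Xi_\tau X-\Xi_s\one|_*\big]
\]
for every seminorm $|\cdot|_*$ that depends on finitely many coordinates in $J$. By monotone convergence, the same holds for the modulus of continuity on $J$ at any scale $\eps$. The path $\Xi_\tau X$ is continuous and bounded by a constant, so the right-hand side tends to zero with $\eps$. Thus $G_{s,t}$ is almost surely uniformly continuous on $J$, and so is the finite sum $G_{0,T}$ of such processes. As it is Gaussian, $e\mapsto K(e,\cdot)\in L^2(F)$ is uniformly continuous on $J$. Its continuous extension to $I$ is a kernel that satisfies \ref{A1}.

3. \emph{The equation and condition \ref{A2}.} We use the representation theorem \cite[Theorem 8.2]{DPZ}: a continuous square integrable Hilbert space valued martingale with covariation $\int\Phi\Phi^*du$, where $\Phi$ is predictable and Hilbert-Schmidt, has increments $\int\Phi\,dW$ for a cylindrical Brownian motion $W$ on an extension of the space. Apply it under $P_{s,x}$ to the $\ell^2$-valued martingale $(2^{-j}M^{e_j})_{j\in\N}$. By \eqref{eq:bracket},
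\[
M_t^e=\Xi_sx(e)+K\big[1_{(s,t]}\sqrt{X^\pi}\big](e),\qquad e\in J.
\]
For $t=T$ this is \eqref{eq:main} on $J$, and by continuity on $I$. Under $P_{0,\one}$ we also have $M_t^e-M_0^e=H_t(X-\Xi_0\one)(e)$. So \eqref{eq:fubini} gives
\[
\int_F\big(K^*H_t^*\delta_e-1_{[0,t]}K(e,\cdot)\big)\sqrt{X^\pi}\,dW=0.
\]
Since $E_{0,\one}[X^\pi]$ is bounded away from zero, the It\^o isometry shows that the deterministic factor vanishes. This proves \ref{A2} on $J$, and hence on $I$.

4. \emph{Condition \ref{A3}.} Let $f\in L^2(I^+\times\N)$ vanish on $F_s$, let $x\in\Omega$, and suppose that $y=H_sx+Kf$ satisfies $y^\pi\ge0$ on $\{f\ne0\}$. By step 3, the equation with kernel $K1_{(s,T]}$ has a weak solution for each input $q_N=\Xi_s(N(x+\eps p))$, and $q_N/N\to H_sx+\eps p$. Lemma~\ref{lem:support} gives $y+\eps p\in\Omega$ for all $\eps>0$. Hence $y\in\Omega$.

5. \emph{Reduction to $m$ Brownian motions.} For a unit vector $\vartheta\in\ell^2$ let
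\[
K^\vartheta(e,r)=\sum_j\vartheta_jK(e,r,j),\qquad e\in I,\ r\in I^+.
\]
This is a kernel in normal form on the noise space $I^+$, and $K^\vartheta f=K(f\otimes\vartheta)$. It satisfies \ref{A2} and \ref{A3} by steps 3 and 4. It also satisfies \ref{A1}: its Gaussian process is the average of $G$ and of the copy of $G$ obtained by reflecting the white noise in the subspace $L^2(I^+)\otimes\vartheta$. So Corollary~\ref{cor:sign} applies to $(\Xi,K^\vartheta)$. Using a countable dense set of $\vartheta$, we conclude that for almost every $r\in I^+$,
\[
K^\vartheta(e,r)K^\vartheta(e',r)\ge0\qquad\text{for all }e,e'\in J\cap I^+\text{ and all }\vartheta.
\]
If two nonzero vectors $v,v'\in\ell^2$ do not lie on a common ray from the origin, then their inner products with $v/|v|-v'/|v'|$ have opposite signs. Hence, for almost every $r$, all vectors $K(e,r,\cdot)$, $e\in J\cap I^+$, are nonnegative multiples of one unit vector $\vartheta(r)$, which can be chosen measurably.

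At each $r\in I^+$, apply to the kernel and to the white noise the reflection of $\ell^2$ that maps $\vartheta(r)$ to the first basis vector. Since $\pi(r,j)$ does not depend on $j$, this preserves equation \eqref{eq:main} and the conclusions of steps 2 to 4. Afterwards, for $e\in I^+$, the function $K(e,\cdot)$ is nonnegative and vanishes outside $I^+\times\{1\}$. Identifying this set with $I^+$, we obtain a kernel in normal form, and $(\Xi,K)$ is admissible.
\end{proof}

\begin{remark}\label{rem:bijection}
For $D=\R_+^m$, equation \eqref{eq:main} is \eqref{eq:intro_sve}. Once the time scale is fixed, the parameters with $K\ge0$ are determined by the process. Indeed, $\Xi$ is its mean. The linear part of $x\mapsto\Var_{s,x}(M_t^e)$ is $\int1_{(s,t]}K(e,r)^2H_sx(r)\,dr$, and summing over finer and finer partitions yields $\int K(e,r)^2x(r)\,dr$.
\end{remark}

\begin{remark}
The time change cannot be omitted, as a Brownian motion run with a singular continuous clock shows. The variance of a real-valued component may depend on the past of the nonnegative ones. An example is $\int_0^t\sqrt{V_{r/2}}\,dW_r$ with an independent square-root diffusion $V$. By Lemma~\ref{lem:covariation}(iii) this never happens for the nonnegative components, whose memory lies entirely in the forecast and the kernel.
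\end{remark}

\section{Volterra processes with a prescribed kernel}\label{sec:kernel}

In applications one usually starts from a kernel and a drift. We now derive the forecast from these data, and then identify the time-homogeneous processes on $\R_+$.

\subsection{Existence of solutions for diagonal kernels}

For a scalar kernel $k$ we write $kf(t)=\int_0^tk(t,r)f(r)\,dr$. The last requirement in the following assumption is a continuous-time version of the nonnegativity preservation in \cite{Alf,AJAS}.

\begin{assumption}\label{A4}
The kernel $k$ is nonnegative and satisfies \ref{A1}. The functions $a+kf$, with $a\in\R$ and $f\in L^2([0,T])$, are dense in $C([0,T])$. If such a function is nonnegative on $[0,t]$ and $f=0$ on $(t,T]$, then it is nonnegative on $[0,T]$.
\end{assumption}

Under \ref{A4}, put $H_t^0(a+kf)=a+k(f1_{[0,t]})$. Applying the last requirement to $\|y\|_t\pm y$ shows that $\|H_t^0y\|\le\|y\|_t$ for $y=a+kf$. So $H_t^0$ is well defined and extends by density to a positive contraction of $C([0,T])$. The family $H^0$ is a forecast for the state space $\R_+$, and $(H^0,k)$ is admissible by Lemma~\ref{lem:domination}(i). Let $x\ge0$ and let $\varphi\in L^2([0,T])$ vanish on $[0,s]$. Lemma~\ref{lem:domination}(ii), with $q=H_s^0x+k\varphi^+$ and $f=-\varphi^-$, shows for $y=H_s^0x+k\varphi$ that
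\begin{equation}\label{eq:inward}
\varphi\ge0\text{ on }\{y<0\}\quad\Longrightarrow\quad y\ge0.
\end{equation}

Let $K^0=\diag(k_1,\dots,k_d)$, where each $k_i$ satisfies \ref{A4}, and let $H^0$ act componentwise. Let $l\ge m$ and let $\iota\colon\{1,\dots,l\}\to\{0,\dots,m\}$ satisfy $\iota(j)=j$ for $j\le m$. Let $b^0$, $B$ and $\sigma$ be bounded measurable functions of time with values in $\R^d$, $\R^{d\times d}$ and $\R^{d\times l}$. We impose the boundary conditions of the Markovian theory \cite{DFS}: for $i\le m$,
\[
b_i^0\ge0,\qquad B_{ij}\ge0\ \ (j\le m,\ j\ne i),\qquad B_{ij}=0\ \ (j>m),\qquad\sigma_{ij}=0\ \ (j\ne i).
\]
Put $\sigma_{ij}(t,x)=\sigma_{ij}(t)\sqrt{x_{\iota(j)}}$ for $x\in D$, with $x_0=1$, and consider
\begin{equation}\label{eq:classical}
X=H_s^0x+K^0\big(1_{(s,T]}(b^0+BX)\big)+\int_0^\cdot1_{(s,T]}(r)K^0(\cdot,r)\sigma(r,X_r)\,dW_r.
\end{equation}
For $s=0$ the first term is the constant $X_0=x(0)$, and \eqref{eq:classical} is the inhomogeneous affine Volterra equation of \cite{AKO}. For a row vector $v$ and $0\le i\le d$ let $A_i(t,v)=\sum_{j\colon\iota(j)=i}(v\sigma(t))_j^2$, and put $A=(A_1,\dots,A_d)$.

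\begin{propo}\label{prop:classical}
Equation \eqref{eq:classical} is equivalent to \eqref{eq:main} for an admissible pair. In particular, it has a $D$-valued weak solution that is unique in law, and these laws form an affine process with memory. Let $u\in(\CC^d)^*$ and $f\in L^1([0,T],(\CC^d)^*)$ be row vectors such that $\mu=u\delta_T+f\,dt$ belongs to $\cU$. Then
\begin{equation}\label{eq:riccati_classical}
\psi(t)=uK^0(T,t)+\int_t^T\mathcal R(r)K^0(r,t)\,dr,\qquad\mathcal R=f+\psi B+\tfrac12A(\cdot,\psi),
\end{equation}
has a solution $\psi\in L^2([0,T],(\CC^d)^*)$, and for $s=0$
\begin{equation}\label{eq:time_zero}
E\big[e^{\mu(X)}\big]=\exp\left(\int_0^T\Big(\psi b^0+\tfrac12A_0(\cdot,\psi)\Big)dr+\Big(u+\int_0^T\mathcal R\,dr\Big)X_0\right).
\end{equation}
\end{propo}

\begin{proof}
We have $\int_t^{t+\delta}k_i(t',r)\,dr\le C\sqrt\delta$, uniformly in $t$ and $t'$. Solving on short intervals shows that $R_s=(\Id-K^0B1_{(s,T]})^{-1}$ exists on $\cC$ and is nonanticipating. It is norm continuous in $s$. Define
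\[
\Xi_sx=R_s\big(H_s^0x+K^0(1_{(s,T]}b^0)\big),\qquad K=R_0K^0\sigma,
\]
with $\Lambda=\{1,\dots,l\}$ and $\pi(t,j)=(t,\iota(j))$, read as $\partial$ if $\iota(j)=0$. The Gaussian process of $K$ is the image under $R_0$ of that of $K^0\sigma$, so \ref{A1} holds by Lemma~\ref{lem:average}. The boundary conditions show that $K$ is in normal form. Since $R_s=R_0$ on paths that vanish on $I_s$, formula \eqref{eq:fubini} shows that \eqref{eq:classical} and \eqref{eq:main} are equivalent.

A path $y$ satisfies $\Xi_ty=y$ if and only if $y=H_t^0y+K^0(1_{(t,T]}(b^0+By))$. The same holds for $H_t$ with $b^0$ replaced by zero. As $H_t^0K^0\varphi=K^0(\varphi1_{[0,t]})$, this criterion gives $\Xi_t\Xi_s=\Xi_s$ for $s\le t$, and it shows that $H_t$ fixes $K(\varphi1_{[0,t]})$. The latter path agrees with $K\varphi$ on $I_t$, which proves \ref{A2}.

Both $\Xi_s\Omega\subseteq\Omega$ and \ref{A3} follow from one claim. Let $x\in\Omega$, $b\in\{0,b^0\}$ and $\varphi\in L^2(I^+)$, and let
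\[
y=H_s^0x+K^0\big(1_{(s,T]}(b+By+\sigma\varphi)\big)
\]
be nonnegative on $\{\varphi\ne0\}$. Then $y\in\Omega$. To see this, let $w=\sum_{j\le m}y_j^-$ and $i\le m$. On $\{y_i<0\}$, the $i$th component of $b+By+\sigma\varphi$ is at least $-Cw$. So \eqref{eq:inward} gives $y_i+Ck_iw\ge0$. Hence $w\le C\sum_{i\le m}k_iw$, and iterating over short intervals yields $w=0$. Thus $(\Xi,K)$ is admissible and Theorem~\ref{thm:direct} applies.

Let $\widetilde\psi$ solve \eqref{eq:riccati}, and put $\nu=\mu+\frac12\pi_*\widetilde\psi^2$ and $\psi=(K^0)^*R_0^*\nu$. Then $\widetilde\psi=\psi\sigma$. From $R_0=\Id+R_0K^0B$ we get
\[
R_0^*\nu=\nu+\psi B\,dt=u\delta_T+\mathcal R\,dt.
\]
This proves \eqref{eq:riccati_classical}. Inserting $\Xi_0x=R_0(X_0+K^0b^0)$ into \eqref{eq:transform} gives \eqref{eq:time_zero}.
\end{proof}

\subsection{Time-homogeneous processes and convolution kernels}

In this subsection $D=\R_+$, and we identify $I$ with $[0,T]$. Let $\Theta_ax(t)=x((t-a)^+)$. An affine process with memory is \emph{time-homogeneous} if $P_{s+a,\Theta_ax}$ is the image of $P_{s,x}$ under $\Theta_a$ whenever $s,a\ge0$ and $s+a\le T$. It is \emph{deterministic} if all $P_{s,x}$ are point masses.

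A function $\ol K\in L^1([0,T])$ is \emph{completely positive} if, for every $\lambda\ge0$, the solutions of $s_\lambda+\lambda\ol K\star s_\lambda=1$ and $r_\lambda+\lambda\ol K\star r_\lambda=\ol K$ are nonnegative. By Cl\'ement \& Nohel \cite[Theorem 2.2]{CN}, a function $\ol K\ne0$ has this property if and only if $L\star\ol K=1$ for a measure $L=\ell_0\delta_0+\ell(t)dt$ with $\ell_0\ge0$ and a nonnegative, nonincreasing, integrable function $\ell$. Resolvents of this kind appear as a hypothesis in \cite{AJLP}. The next theorem shows that they are forced by the affine property, together with the form of the equation.

\begin{theo}\label{thm:hom}
Let $(P_{s,x})$ be a time-homogeneous affine process with memory on $\R_+$ that is not deterministic. Then there are $b\ge0$, $B\in\R$ and a completely positive $\ol K\in L^2([0,T])\setminus\{0\}$ such that $\ol K(t-s)1_{s\le t}$ satisfies \ref{A1} and each $P_{0,x}$ is the law of the solution of \eqref{eq:intro_hom} with $X_0=x(0)$. Conversely, every such triple $(b,B,\ol K)$ arises from a time-homogeneous affine process with memory.
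\end{theo}

\begin{proof}
1. Homogeneity gives $\Xi_{t+a}\Theta_a=\Theta_a\Xi_t$ and $H_{t+a}\Theta_a=\Theta_aH_t$. Apply Theorem~\ref{thm:converse} and undo the time change. We obtain measures $Q^u$ on $[0,u]$ with $d\langle M^u\rangle_t=X_tQ^u(dt)$, such that $u\mapsto Q^u(A)$ is continuous for every Borel set $A$. The map $\Theta_{T-u}$ takes $M^u$ under $P_{0,\one}$ to a time shift of $M^T$ under $P_{T-u,\one}$. Comparing the expected quadratic variations gives
\[
Q^u(A)=Q^T(A+T-u).
\]
If $A$ is a Lebesgue null set, the right-hand side vanishes for almost every $u$ by Fubini's theorem, and hence for all $u$. So all $Q^u$ and $v_u$ are absolutely continuous, and no time change is needed. Since $Q^u(dr)=K(u,r)^2dr$ and $K\ge0$, we get $K(u,r)=k(u-r)$ with a nonnegative $k\in L^2([0,T])$, $k\ne0$.

Let $U(t)=\int_0^tk(r)\,dr$. Then $U(t)>0$ for $t>0$. Otherwise \ref{A2} would give $k\star1_{[0,t]}=H_tU=0$ and thus $k=0$.

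2. We identify the drift. Both $y=g_0$ and $y=p-\one$ satisfy $y(0)=0$ and $H_ty=y-\Theta_ty$. Indeed, $g_0=g_t+H_tg_0$ with $g_t=\Theta_tg_0$, and $H_tp=p$ while $H_t\one=\Theta_tp$. It follows that $H_t\Theta_ay=\Theta_ay-\Theta_ty$ for $a\le t$, and $H_t\Theta_ay=0$ for $a\ge t$. Apply $H_t$ to $k\star y=\int_0^Tk(a)\Theta_ay\,da$, use \ref{A2}, and evaluate at $u\ge t$. This gives
\[
U(t)y(u-t)=\int_0^t\big(k(a)y(u-a)-k(u-a)y(a)\big)\,da.
\]
The integrand changes sign under $a\mapsto u-a$, so the integral is unchanged if $t$ is replaced by $u-t$. Hence $U(t)y(t')=U(t')y(t)$ whenever $t+t'\le T$, and $y$ is a multiple of $U$. We conclude that $g_0=bU$ and $p=1+BU$ with $b\ge0$ and $B\in\R$. Under $P_{0,x}$, therefore,
\[
X_t=X_0+\int_0^tk(t-s)\big((b+BX_0)\,ds+\sqrt{X_s}\,dW_s\big).
\]
Let $\ol K\in L^2([0,T])$ solve $\ol K+Bk\star\ol K=k$. Applying $y\mapsto y-B\ol K\star y$ to $X-X_0$ turns this equation into \eqref{eq:intro_hom}. Applying the same map to $G$ shows that $\ol K$ satisfies \ref{A1}.

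3. Let $a,\lambda\ge0$ and let $f\ge0$ be bounded. The Lipschitz equation
\[
y=ap+k\star f-(B+\lambda)k\star y^+
\]
has a continuous solution. It is nonnegative by Lemma~\ref{lem:domination}(ii) with $q=ap+k\star f$. So $y^+=y$, and the equation can be rewritten as $y=a+\ol K\star(f-\lambda y)$. Thus $as_\lambda+r_\lambda\star f=y\ge0$ for all such $a$ and $f$, and $\ol K$ is completely positive.

4. For the converse we check \ref{A4}; the positivity argument is close to those in \cite{AJLP,AJEE}. We have $\ol K=r_0\ge0$. Every $y\in C^1([0,T])$ equals $y(0)+\ol K\star(L\star y')$, which gives density. Let $y=a+\ol K\star f$ be nonnegative on $[0,t]$, with $f=0$ on $(t,T]$. The function $\Phi=L\star(y1_{(t,T]})$ vanishes on $[0,t]$, satisfies $\Phi(t+)=\ell_0y(t)\ge0$, and for $u>t$
\[
\Phi(u)=aL([0,u])+\int_0^tf(r)\,dr-\int_0^t\ell(u-r)y(r)\,dr.
\]
So $\Phi$ is nonnegative and nondecreasing. Then $\int_0^\cdot y1_{(t,T]}\,dr=\ol K\star\Phi$ is nondecreasing, which means that $y\ge0$.

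Proposition~\ref{prop:classical} now yields an affine process with memory. The identity $H_{s+a}^0\Theta_a=\Theta_aH_s^0$ holds on the dense set in \ref{A4}, and hence everywhere. So $\Theta_a$ maps solutions of \eqref{eq:classical} for $(s,x)$ to solutions for $(s+a,\Theta_ax)$. Homogeneity follows from uniqueness in law.
\end{proof}

\section{The Volterra-Heston model with a general kernel}\label{sec:heston}

Let $\rho\in[-1,1]$, $S_0>0$ and $V_0\ge0$, and let $\kappa,\theta,\bar\sigma,\eta\colon[0,T]\to\R$ be bounded and measurable with $\kappa\theta\ge0$. Consider
\begin{equation}\label{eq:heston}
\begin{split}
V_t&=V_0+\int_0^tk(t,r)\kappa(r)(\theta(r)-V_r)\,dr+\int_0^tk(t,r)\bar\sigma(r)\sqrt{V_r}\,dW_r^1,\\
dS_t&=S_t\eta(t)\sqrt{V_t}\left(\rho\,dW_t^1+\sqrt{1-\rho^2}\,dW_t^2\right).
\end{split}
\end{equation}
For convolution kernels and continuous coefficients this model is studied in \cite[Section 4]{AKO}.

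\begin{corollary}\label{cor:heston}
Let $k$ satisfy \ref{A4}. Then \eqref{eq:heston} has a continuous weak solution with $V\ge0$, it is unique in law, and $S$ is a martingale. Put $X=(V,\log S)^T$. Let $u\in(\CC^2)^*$ and $f\in L^1([0,T],(\CC^2)^*)$ satisfy $\Re u_1\le0$, $\Re f_1\le0$ and $\Re u_2=\Re f_2=0$, and let $\psi_2(t)=u_2+\int_t^Tf_2(r)\,dr$. Then
\[
\psi_1(t)=u_1k(T,t)+\int_t^T\mathcal R_1(r)k(r,t)\,dr,
\]
\[
\mathcal R_1=f_1+\frac{\eta^2}2(\psi_2^2-\psi_2)+(\rho\bar\sigma\eta\psi_2-\kappa)\psi_1+\frac{\bar\sigma^2}2\psi_1^2,
\]
has a solution $\psi_1\in L^2([0,T],\CC)$, and
\[
E\left[e^{uX_T+\int_0^Tf(r)X_rdr}\right]=\exp\left(\int_0^T\kappa\theta\psi_1\,dr+\Big(u_1+\int_0^T\mathcal R_1\,dr\Big)V_0+\psi_2(0)\log S_0\right).
\]
The corresponding conditional expectations are exponential-affine in the past path.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:classical} with $m=n=1$, $l=2$, $\iota\equiv1$, $K^0=\diag(k,1)$ and
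\[
b^0=\begin{pmatrix}\kappa\theta\\0\end{pmatrix},\qquad
B=\begin{pmatrix}-\kappa&0\\-\eta^2/2&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}\bar\sigma&0\\\rho\eta&\sqrt{1-\rho^2}\,\eta\end{pmatrix}.
\]
By Lemma~\ref{lem:moments}, Novikov's condition for $S$ holds on each interval of a sufficiently fine partition. Hence $S$ is a martingale.
\end{proof}

The rough Heston model uses the Riemann-Liouville kernel. The kernel of fractional Brownian motion itself is not of convolution type, and it is covered as well.

\begin{propo}
Let $\beta\in(0,\frac12)$. The Molchan-Golosov kernel $k$, for which $\int_0^tk(t,r)\,dW_r$ is a fractional Brownian motion with Hurst index $\frac12-\beta$, satisfies \ref{A4}.
\end{propo}

\begin{proof}
Condition \ref{A1} is the continuity of fractional Brownian motion. By \cite[Theorem 2.1]{DU},
\[
kf=c\,\mathcal I^{1-2\beta}\big(t^\beta\,\mathcal I^\beta(t^{-\beta}f)\big)
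\]
with a constant $c>0$ and the Riemann-Liouville integrals $\mathcal I^\gamma$. So $k\ge0$. For $f(t)=t^{\lambda+\beta-1}$ with $\lambda\ge1-\beta$ we obtain $kf(t)=c\,t^\lambda/\Phi(\lambda)$, where
\[
\Phi(\lambda)=\frac{\lambda\Gamma(\lambda+\beta)}{\Gamma(\lambda+2\beta)}=\frac\lambda{\Gamma(\beta)}\int_0^\infty e^{-\lambda v}\,e^{-\beta v}(1-e^{-v})^{\beta-1}dv.
\]
In particular, every polynomial has the form $a+kf$. The function $e^{-\beta v}(1-e^{-v})^{\beta-1}$ is integrable and decreases to zero, so $\Phi$ is the Laplace exponent of a subordinator $\zeta$. With $Z_v=te^{-\zeta_v}$ we have
\[
kf(t)=c\,E\left[\int_0^\infty Z_v^{1-\beta}f(Z_v)\,dv\right].
\]
Indeed, both sides are integrals of $f$ against finite measures on $[0,t]$ with the same moments. Let $0<s<t$ and $f=0$ on $(s,T]$, and let $\tau$ be the entrance time of $Z$ into $[0,s]$. The strong Markov property gives $a+kf(t)=E[a+kf(Z_\tau)]$. This proves the last requirement of \ref{A4}, which is trivial for $s=0$.
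\end{proof}

\appendix

\section{Auxiliary results}

The first lemma is a stopped variant of the mean comparison theorem of Hajek~\cite{Haj}. It is used in step 2 of the proof of Theorem~\ref{thm:converse}, with $\Gamma_u=2^{-1/2}G_{s,u}$. Brackets denote covariation matrices.

\begin{lemma}\label{lem:comparison}
Let $M$ and $\Gamma$ be continuous square integrable $\R^l$-valued martingales on $[s,t]$ that start at zero, and let $\langle\Gamma\rangle$ be deterministic. Let $\tau\le t$ be a stopping time such that $\langle M\rangle-\langle\Gamma\rangle$ is nondecreasing on $[s,\tau]$ in the order of symmetric matrices. Then, for every seminorm $|\cdot|_*$ on $\R^l$,
\[
P(\tau=t)\,E\big[|\Gamma_t|_*\big]\le E\big[|M_\tau|_*\big].
\]
\end{lemma}

\begin{proof}
For positive definite $\Sigma$ let $\Phi(\Sigma,y)=E[|y+\Sigma^{1/2}\zeta|_*]$, where $\zeta$ is standard normal. This function is smooth, convex and uniformly Lipschitz in $y$, and $\partial_\Sigma\Phi=\frac12D_y^2\Phi$. Put $\Sigma_u=\eps\Id+\langle\Gamma\rangle_t-\langle\Gamma\rangle_u$. By It\^o's formula, the drift of $\Phi(\Sigma_u,M_u)$ is
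\[
\tfrac12\operatorname{tr}\big(D_y^2\Phi\;d(\langle M\rangle-\langle\Gamma\rangle)\big),
\]
which is nonnegative on $[s,\tau]$. So $\Phi(\Sigma_s,0)\le E[\Phi(\Sigma_\tau,M_\tau)]$. Let $\gamma(u)=E[|\Gamma_t-\Gamma_u|_*]$. Letting $\eps\downarrow0$ and using the triangle inequality gives $\gamma(s)\le E[|M_\tau|_*]+E[\gamma(\tau)]$. Finally, $\gamma(t)=0$, and $\gamma(u)\le\gamma(s)$ by Jensen's inequality.
\end{proof}

The second lemma shows that deterministic controlled paths inherit the state constraint. It is used in step 4 of the same proof.

\begin{lemma}\label{lem:support}
Suppose \ref{A1}, and suppose that \eqref{eq:sve} has a weak solution for each of the inputs $q_N$, $N\in\N$, where $q_N/N\to q$ in $\cC$. Let $f\in L^2(F)$ vanish on $\{\pi=\partial\}$ and put $y=q+Kf$. If $y^\pi\ge2c$ on $\{f\ne0\}$ for some $c>0$, then $y\in\Omega$.
\end{lemma}

\begin{proof}
Let $0<\eps<c$ and take $N$ so large that $\|q_N/N-q\|<\eps/2$. Let $X$ be a solution with input $q_N$, and put
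\[
\tau=\inf\{t\colon\|X/N-y\|_t\ge\eps\}\wedge T.
\]
On $F_\tau\cap\{f\ne0\}$ we have $X^\pi\ge Nc$. Let $\gamma=Nf(X^\pi)^{-1/2}$ on this set and $\gamma=0$ elsewhere. Then $\|\gamma\|_2^2\le N\|f\|_2^2/c$. By Girsanov's theorem, $d\widetilde W=dW-\gamma\,dz$ is a white noise under an equivalent measure $\widetilde P$. For $e\in I_\tau$,
\[
\frac{X(e)}N-y(e)=\frac{q_N(e)}N-q(e)+\frac1N\int_{F_\tau}K(e,z)\sqrt{X^\pi(z)}\,\widetilde W(dz).
\]
On $F_\tau$ we have $X^\pi\le CN$. By Lemma~\ref{lem:average}, the $\widetilde P$-probability that the last term exceeds $\eps/2$ in norm tends to zero as $N\to\infty$. So for large $N$, with positive probability, $\tau=T$ and $\|X/N-y\|<\eps$. Since $X\in\Omega$ almost surely, $y\ge-\eps$ on $I^+$. Let $\eps\downarrow0$.
\end{proof}

\end{document}
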